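\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newenvironment{proo}{\par\noindent{\it Proof.}}{\hfill$\square$\par\medskip}

\newcommand{\sn}{S^{[n]}}
\newcommand{\inc}{S^{[n,n+1]}}
\newcommand{\inco}{S^{[n,n+1]}_0}
\newcommand{\nak}{\mathrm{nak}}
\newcommand{\es}{\mathrm{es}}
\newcommand{\scal}[1]{\langle #1\rangle}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{On the equivariant commutation relations for Hilbert schemes of points in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Let $\sn$ be the Hilbert scheme of $n$ points of the affine plane, with its action of the two-dimensional torus. We give a short proof of the commutation relations between the equivariant creation and annihilation operators, in the setting of Chaput and Evain. Nakajima's classes are orthogonal for dimension reasons, and Parseval's identity for the two coordinate axes gives their norms. The same computation yields the base change between the bases of Nakajima and of Ellingsrud and Str\o mme, and then the class of the small diagonal. We include a short proof of the irreducibility of $\inco$. The characteristic is arbitrary.

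\section*{Introduction}

Let $S=\A^2$ and let $T$ be the torus which scales the coordinates with weights $U$ and $V$. The operators $q_i$ of Nakajima and Grojnowski \cite{N1,Gr} add or remove a punctual subscheme of length $|i|$. They act on the sum of the equivariant Chow rings of the Hilbert schemes $\sn$, with scalars extended to $K=\Q(U,V)$. Chaput and Evain \cite{CE} established the relations
$$
[q_{-i},q_j]=\delta_{ij}\,\frac{(-1)^{i-1}\,i}{UV}\,\mathrm{Id},
$$
and compared Nakajima's basis with the cellular basis of Ellingsrud and Str\o mme \cite{ES1}.

The proof in \cite{CE} generates the $q_i$ from $q_{\pm1}$ and two auxiliary operators $\rho,\rho^\vee$, and computes $[\rho,\rho^\vee]$ through an excess intersection. Nakajima explains in \cite[Section 2]{N2} that his own argument \cite[Chapter 8]{N1} also works equivariantly. It compares two compositions of correspondences in triple products of Hilbert schemes, and leaves a constant to be found separately. Ellingsrud and Str\o mme \cite{ES2} find it by an induction with intersection multiplicities on $\inc$. Grojnowski and Nakajima find it from the symmetric products of a curve; in \cite[Chapter 9]{N1} this goes through an identification of the components of the locus of schemes supported on the curve with the monomial symmetric functions.

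\medskip

In the present proof, no commutator is computed geometrically, and the annihilation operators only appear at the end, as adjoints. There are three steps.
\begin{enumerate}
\item The operator $q_i$ sends the class $\nak(\lambda)$ of the stratum of type $\lambda$ to $\nak(\lambda\cup i)$ (Corollary \ref{coro:words}).
\item The classes $\nak(\lambda)$ are orthogonal, and their squares are determined by the squares $a_i$ of the classes $\nak(i)$ (Proposition \ref{prop:orth}).
\item The coordinate axes share no subscheme of length at least $2$. By Parseval's identity, this reads $\exp\big(\sum_i t^i/(UVa_i)\big)=1+t$ (Proposition \ref{prop:norm}).
\end{enumerate}
Thus $q_i$ is the multiplication by a variable and its adjoint is a partial derivative, which gives the relations (Theorem \ref{theo:main}). The first two steps are dimension counts. The third uses only transverse intersections.

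The expansion behind Parseval's identity is itself the base change formula of \cite{CE} (Theorem \ref{theo:base}), so that this formula needs no further intersection computation. We deduce from it the class of the small diagonal (Theorem \ref{theo:diag}). The identities of \cite{CE} involving $\rho$ are neither used nor reproved.

\medskip

Several ideas come from earlier work. The second step is the equivariant form of an argument of de Cataldo and Migliorini \cite[Section 5.1]{dCM}, who take the constants from \cite{ES2}. Intersecting with symmetric products of curves is the idea of Grojnowski and Nakajima. Our contribution is to combine the two: orthogonality delivers at once the constants and the classes of the symmetric products, and the commutation relations become a consequence.

The dimension counts rest on Brian\c con's theorem \cite{Br} that the punctual Hilbert scheme $\sn_0$ is irreducible of dimension $n-1$. For completeness we prove it together with the irreducibility of $\inco$ (Theorem \ref{theo:irr}), for which see \cite{ES2,CE,BE}. The induction is that of \cite{ES2}. It is shortened by a lower bound of Gaffney--Lazarsfeld type \cite{GL}, a tool brought to this question in \cite{CE}.

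\tableofcontents

\section{Equivariant classes and integration}
\label{sec:prelim}

The ground field $k$ is algebraically closed, of any characteristic, and Chow groups have rational coefficients. The coordinates $X,Y$ of $S$ have weights $U,V$, so that the tangent weights at the origin are $-U,-V$.

We use the equivariant Chow groups $A_d^T(Z)$, graded by dimension, with their proper pushforwards, flat pullbacks and refined intersection products \cite{EG1,Fu}. We need two standard facts.
\begin{itemize}
\item[(A)] If $\dim Z\leq d$, the classes of the $d$-dimensional components of $Z$ form a $\Q$-basis of $A^T_d(Z)$ \cite{EG1}. In particular, a class in this group is determined by its restriction to the complement of a $T$-stable closed subset of dimension less than $d$.
\item[(B)] If $Z$ has finitely many fixed points, their classes form a $K$-basis of $A_K(Z):=A^T_*(Z)\otimes_{\Q[U,V]}K$ \cite[Theorem 1]{EG2}.
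\end{itemize}

For an equivariant morphism $f$ between varieties as in (B), define $f_*$ on $A_K$ by $f_*[x]=[f(x)]$ for $x$ fixed. This is functorial, satisfies the projection formula, and is the usual pushforward when $f$ is proper. We write $\int$ for the pushforward to a point. It is multiplicative on products of varieties. For the axes $C=\{X=0\}$ and $C'=\{Y=0\}$, we have $\int[C]=-1/V$ and $\int[C']=-1/U$.

The variety $\sn$ is smooth and irreducible of dimension $2n$, and the Hilbert--Chow morphism $h:\sn\to S^{(n)}$ to the symmetric product is proper \cite[Chapter 7]{BK}. The fixed points $x_\lambda$ of $\sn$ are indexed by the partitions $\lambda=(\lambda_1\geq\dots\geq\lambda_l>0)$ of $n$: the ideal of $x_\lambda$ is generated by $X^l$ and the monomials $X^{j-1}Y^{\lambda_j}$. For the form
$$\scal{\alpha,\beta}=\int\alpha\cdot\beta,$$
the classes $[x_\lambda]$ are orthogonal, and the square of $[x_\lambda]$ is the product of the tangent weights, which are nonzero. So $A_K(\sn)$ is a non degenerate quadratic space, whose dimension is the number of partitions of $n$. We denote by $A_K$ the orthogonal sum of these spaces and by $\phi=[S^{[0]}]$ the vacuum.

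A $T$-stable subvariety $Q\subset\sn\times S^{[m]}$ defines an operator $q:\alpha\mapsto \mathrm{pr}_{2*}([Q]\cdot \mathrm{pr}_1^*\alpha)$. Since $\scal{q\alpha,\beta}=\int[Q]\cdot(\alpha\times\beta)$, the transposed correspondence defines the adjoint operator.

\section{Punctual subschemes}

Let $\inc$ be the scheme of nested pairs $s\subset b$ of lengths $n$ and $n+1$. A subscript $0$ means that the support is the origin. Only the last assertion of Theorem \ref{theo:irr}, which is Brian\c con's theorem, is used later.

\subsection{Irreducibility of $\inco$}

\begin{lemm}
\label{lemm:purity}
Let $Z\to B$ be a finite flat morphism to an irreducible variety, whose fibres have at most $l$ points. Then every component of the locus where the fibre has a single point has codimension at most $l-1$.
\end{lemm}
\begin{proo}
We may assume that $l\geq2$ and that $B$ is affine. Let $B'$ be the $B$-scheme of $l$-tuples of nowhere vanishing orthogonal idempotents of $\cO_Z$ with sum $1$. The rank of an idempotent is locally constant, so $B'$ is closed in a vector bundle over $B$, hence affine. Idempotents lift uniquely modulo nilpotent ideals, so $B'$ is \'etale over $B$. Its image is the open set $B^\circ$ where the fibre of $Z$ has exactly $l$ points, and a point of $B'$ is a numbering of such a fibre. Thus $B'$ is an $\mathfrak S_l$-torsor over $B^\circ$, and $B^\circ=B'/\mathfrak S_l$ is affine. The components of the complement of an affine open set have codimension at most one \cite[21.12.7]{EGA}. Over the components of $B\setminus B^\circ$ the fibres have at most $l-1$ points, and we conclude by induction.
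\end{proo}

\begin{theo}
\label{theo:irr}
For $n\geq0$, $\inco$ is irreducible of dimension $n$, and its general point is a pair of curvilinear schemes. For $n\geq1$, $\sn_0$ is irreducible of dimension $n-1$.
\end{theo}
\begin{proo}
The scheme $\inc$ is the projectivization of the universal ideal on $\sn\times S$. By the Hilbert--Burch theorem, this ideal has local presentations with $m+1$ generators and $m$ relations. So $\inc$ is locally cut out by $m$ equations in a $\p^m$-bundle, and its components have dimension at least $2n+2$. Apply Lemma \ref{lemm:purity} to the family $b$ on each of them. The locus where $b$ is punctual, which is homeomorphic to $S\times\inco$, has components of dimension at least $n+2$. Hence every component of $\inco$ has dimension at least $n$.

The scheme $S_0^{[0,1]}$ is a point. Let $n\geq1$, and assume that $S_0^{[n-1,n]}$ is irreducible of dimension $n-1$. For $z\in\sn_0$, let $r\geq1$ be the dimension of the socle of $\cO_z$. The Koszul complex of $(X,Y)$ on $\cO_z$ has Euler characteristic zero, so $\dim I_z/(X,Y)I_z=r+1$. The reduced fibres over $z$ of the proper maps
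$$S_0^{[n-1,n]}\longrightarrow\sn_0\longleftarrow\inco$$
are therefore $\p^{r-1}$ and $\p^r$. The open set $G=\{r=1\}$ contains the curvilinear schemes, so $\sn_0$ is irreducible of dimension $n-1$. The preimage of the complement of $G$ has dimension at most $n-2$ on the left, hence at most $n-1$ on the right, where it contains no component. The preimage of $G$ in $\inco$ is thus dense. It is irreducible of dimension $n$, being proper over $G$ with fibres $\p^1$. Finally, curvilinear pairs form a nonempty open subset.
\end{proo}

Let $F^n_l\subset\sn$ be the closed set of schemes supported on at most $l$ vertical lines. When the lines are fixed, such schemes with $r$ points of support depend on $r+(n-r)=n$ parameters. Letting the lines move, we get
\begin{equation}
\label{eq:dim}
\dim F^n_l\leq n+l .
\end{equation}

\subsection{Disjoint unions}

For $n=n_1+\dots+n_l$, the union of schemes and the sum of cycles give the usual cartesian square with \'etale horizontal maps
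\begin{equation}
\label{eq:square}
\begin{array}{ccc}
\big(\prod_j S^{[n_j]}\big)^\circ&\stackrel{\sigma}{\longrightarrow}&\sn\\
\downarrow&&\downarrow\\
\big(\prod_j S^{(n_j)}\big)^\circ&\longrightarrow&S^{(n)},
\end{array}
\end{equation}
where $\circ$ denotes the open set of tuples with pairwise disjoint supports.

Call an irreducible closed subvariety of $\sn$ \emph{stable} if $T$ and the translations preserve it. For stable $Z\subset\sn$ and $W\subset S^{[i]}$, let $[Z]*[W]$ be the direct image of the cycle $[Z\times W]$ under the rational map $\sigma$. This is the closure of the image, which is stable, multiplied by the degree. As $\sigma$ is \'etale, the degree is the number of preimages of a general point of the image. Extended bilinearly, $*$ is a commutative and associative product on cycles. We do not use it on rational equivalence classes.

\section{Creation operators}

Let $P_i\subset S^{[i]}$ be the variety of punctual schemes, and $E_i\simeq\A^1\times C^{[i]}$ the variety of schemes contained in a vertical line. Both are stable subvarieties of $F^i_1$ of dimension $i+1$. Put $\epsilon_i=1$ in characteristic zero. In characteristic $p$, let $\epsilon_i$ be the largest power of $p$ dividing $i$. In both cases $\epsilon_i$ is the degree of the map $y\mapsto(Y-y)^i$ onto its image.

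\begin{defi}
For $i\geq1$ and $W=P_i$ or $E_i$, let $q_W$ be the operator defined by the closure $Q_W\subset\sn\times S^{[n+i]}$ of the set of pairs $(z,z\amalg w)$, with $w\in W$ disjoint from $z$. Put $q_i=\epsilon_i\,q_{P_i}$ and $q_{i,X}=q_{E_i}$. Let $q_{-i}$ be the adjoint of $q_i$, and let $q_0=0$.
\end{defi}

The factor $\epsilon_i$ is discussed in Remark \ref{rema:conv}.

\begin{lemm}
\label{lemm:create}
Let $W=P_i$ or $E_i$, and let $Z\subset F^n_l$ be stable of dimension $n+l$. Then $q_W[Z]=[Z]*[W]$.
\end{lemm}
\begin{proo}
Every $(z,z')\in Q_W$ satisfies two closed conditions: $z\subset z'$, and the cycle $h(z')-h(z)$ lies on one vertical line. By the first, $Q_W$ is proper over $S^{[n+i]}$. By the second, the refined product $[Q_W]\cdot\mathrm{pr}_1^*[Z]$ pushes forward to a class in $A^T_{n+i+l+1}(F^{n+i}_{l+1})$. By (A) and (\ref{eq:dim}), we may compute this class outside $F^{n+i}_l$.

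Let $(z,z')\in Q_W$ with $z\in Z$ and $z'\notin F^{n+i}_l$. The line carrying $h(z')-h(z)$ then misses $z$, so $z'=z\amalg w$. Among nested pairs, those of this form make up an open subscheme, isomorphic to $(\sn\times S^{[i]})^\circ$. On it, $Q_W$ is $(\sn\times W)^\circ$ and $\mathrm{pr}_1$ is the flat first projection. So the refined product is $[(Z\times W)^\circ]$ there, and $\mathrm{pr}_2$ is $\sigma$.
\end{proo}

Let $\lambda$ be a partition of $n$ of length $l=l(\lambda)$, with $m_i$ parts equal to $i$. Put
$$u_\lambda=\prod_i m_i!,\qquad z_\lambda=u_\lambda\prod_j\lambda_j,\qquad \epsilon_\lambda=\prod_j\epsilon_{\lambda_j},$$
and $q_\lambda=q_{\lambda_1}\cdots q_{\lambda_l}$, $q_{\lambda,X}=q_{\lambda_1,X}\cdots q_{\lambda_l,X}$. Nakajima's classes are $\nak(\lambda)=q_\lambda\phi$. Let $N_\lambda$, resp.\ $ES_\lambda$, be the closure of the set of disjoint unions $w_1\amalg\dots\amalg w_l$ with $w_j\in P_{\lambda_j}$, resp.\ $w_j\in E_{\lambda_j}$. Both are irreducible of dimension $n+l$. Put $\es(\lambda)=[ES_\lambda]$.

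\begin{coro}
\label{coro:words}
The value on $\phi$ of a product of operators $q_i$ and $q_{i,X}$ with positive indices does not depend on the order of the factors. Moreover $\nak(\lambda)=u_\lambda\epsilon_\lambda[N_\lambda]$ and $q_{\lambda,X}\phi=u_\lambda\,\es(\lambda)$.
\end{coro}
\begin{proo}
The support of $[Z]*[W]$ satisfies the hypothesis of Lemma \ref{lemm:create} again, with $(n+i,l+1)$ in place of $(n,l)$. So $q_{W_1}\cdots q_{W_l}\phi=[W_1]*\dots*[W_l]$. A general member of $N_\lambda$ or $ES_\lambda$ can be written as $w_1\amalg\dots\amalg w_l$ in $u_\lambda$ ways.
\end{proo}

\section{Commutation relations}

\subsection{Orthogonality of Nakajima's classes}

Put $a_i=\scal{\nak(i),\nak(i)}\in K$.

\begin{prop}
\label{prop:orth}
We have $\scal{\nak(\lambda),\nak(\mu)}=\delta_{\lambda\mu}\,u_\lambda\prod_j a_{\lambda_j}$.
\end{prop}
\begin{proo}
Let $\lambda,\mu$ be partitions of $n$. The variety $D_\lambda=h(N_\lambda)$ is irreducible of dimension $2l(\lambda)$. The refined product gives a class
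$$h_*([N_\lambda]\cdot[N_\mu])\in A^T_{l(\lambda)+l(\mu)}(D_\lambda\cap D_\mu),$$
whose integral is $\scal{[N_\lambda],[N_\mu]}$. The dimension of the intersection of two distinct irreducible varieties is less than the mean of their dimensions. So, by (A), this class vanishes if $\lambda\neq\mu$. If $\lambda=\mu$, it is $\gamma_\lambda[D_\lambda]$ for some $\gamma_\lambda\in\Q$.

Pull this last equality back by the \'etale maps of (\ref{eq:square}), with $n_j=\lambda_j$. If a disjoint union of $l$ nonempty schemes has at most $l$ points, each of them is punctual. So the preimages of $N_\lambda$ and $D_\lambda$, which are reduced, are $(\prod_j P_{\lambda_j})^\circ$ and $(\prod_j D_{(\lambda_j)})^\circ$. It follows that $\gamma_\lambda=\prod_j\gamma_{(\lambda_j)}$. The sum map $\prod_j D_{(\lambda_j)}\to D_\lambda$ is finite of degree $u_\lambda$, hence
$$u_\lambda\scal{[N_\lambda],[N_\lambda]}=\prod_j\Big(\gamma_{(\lambda_j)}\int[D_{(\lambda_j)}]\Big)=\prod_j\scal{[P_{\lambda_j}],[P_{\lambda_j}]}.$$
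It remains to multiply by $u_\lambda\epsilon_\lambda^2$.
\end{proo}

\subsection{The two axes}

\begin{lemm}
\label{lemm:axis}
If $\lambda$ is a partition of $n$ of length $l$, then
$$\scal{\nak(\lambda),[C^{[n]}]}=(-V)^{-l},\qquad\scal{\nak(\lambda),[C'^{[n]}]}=(-U)^{-l}.$$
\end{lemm}
\begin{proo}
Let $O\subset\sn$ be the open set where $1,Y,\dots,Y^{n-1}$ is a basis of $\cO_z$. It consists of the ideals $(f(Y),X-g(Y))$, with $f$ monic of degree $n$ and $\deg g<n$. Thus $O=C^{[n]}\times\A^n$, and $C^{[n]}$ is the slice $g=0$. The multiplicities of the points of $z$ are those of the roots of $f$. So $N_\lambda\cap O=M\times\A^n$, where $M$ is the image of the finite map
$$\tau:C^l\to C^{[n]},\qquad(y_1,\dots,y_l)\mapsto\prod_j(Y-y_j)^{\lambda_j}.$$
Since the multiplication of coprime monic polynomials is \'etale, $\tau$ has degree $u_\lambda\epsilon_\lambda$ onto $M$. Therefore $\nak(\lambda)\cdot[C^{[n]}]=u_\lambda\epsilon_\lambda[M]=\tau_*[C^l]$, whose integral is $(-V)^{-l}$. The second formula follows by exchanging $X$ and $Y$.
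\end{proo}

\begin{prop}
\label{prop:norm}
The classes $\nak(\lambda)$ form a basis of $A_K$, and $a_i=(-1)^{i-1}i/(UV)$.
\end{prop}
\begin{proo}
We first show by induction that $a_n\neq0$. If $a_1,\dots,a_{n-1}$ are nonzero, the classes $\nak(\lambda)$ with $|\lambda|=n$ and $\lambda\neq(n)$ span a non degenerate hyperplane of $A_K(\sn)$, by Proposition \ref{prop:orth}. The orthogonal line is then non degenerate. It contains $\nak(n)$, which is nonzero by Lemma \ref{lemm:axis}. Hence $a_n\neq0$.

The $\nak(\lambda)$ thus form an orthogonal basis, and Lemma \ref{lemm:axis} gives the expansion
\begin{equation}
\label{eq:fourier}
[C^{[n]}]=\sum_{|\lambda|=n}\frac{\nak(\lambda)}{u_\lambda\prod_j(-Va_{\lambda_j})} .
\end{equation}
Pair it with $[C'^{[n]}]$. Since $C\cap C'$ is a reduced point, the left hand side gives $1$ for $n=0,1$. It gives $0$ for $n\geq2$, because $C^{[n]}$ and $C'^{[n]}$ are then disjoint. Summing over $n$, we find
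$$1+t=\sum_\lambda\frac1{u_\lambda}\prod_j\frac{t^{\lambda_j}}{UVa_{\lambda_j}}=\exp\Big(\sum_{i\geq1}\frac{t^i}{UVa_i}\Big).$$
Taking logarithms gives $1/(UVa_i)=(-1)^{i-1}/i$.
\end{proo}

\subsection{The commutator $[q_{-i},q_j]$}

\begin{theo}
\label{theo:main}
For all integers $i$ and $j$, we have on $A_K$
$$[q_{-i},q_j]=\delta_{ij}\,\frac{(-1)^{i-1}\,i}{UV}\,\mathrm{Id}.$$
\end{theo}
\begin{proo}
Identify $A_K$ with $K[p_1,p_2,\dots]$ by $\nak(\lambda)\mapsto\prod_jp_{\lambda_j}$. Let $i>0$. By Corollary \ref{coro:words}, $q_i$ is the multiplication by $p_i$. By Proposition \ref{prop:orth}, the monomials are orthogonal and the square of $\prod_r p_r^{m_r}$ for the form is $\prod_r m_r!\,a_r^{m_r}$. So the adjoint of $q_i$ is $q_{-i}=a_i\,\partial/\partial p_i$. All the relations follow, with the value of $a_i$ given by Proposition \ref{prop:norm}.
\end{proo}

\begin{rema}
\label{rema:conv}
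\rm Two points matter when comparing with the first arXiv version of \cite{CE}. We use $[a,b]=ab-ba$, so the order in the bracket is forced by $q_{-1}q_1\phi=\int[S]=1/UV$. This agrees with the formula given there for $[q_{-1},q_1]$; the general formula is printed there with the opposite order.

Next, the operator used there is $q_{P_i}$. It equals $q_i$ unless the characteristic is a prime dividing $i$, and in all cases its commutators follow from Theorem \ref{theo:main} by rescaling. The factor $\epsilon_i$ is needed for the constants to be independent of the characteristic. For instance, in characteristic $2$ the discriminant of a monic quadratic polynomial is a square, and $\scal{[P_2],[P_2]}=-1/(2UV)$.
\end{rema}

\section{Base change formulas}

We first check that the $\es(\lambda)$ are the classes of Ellingsrud and Str\o mme. By \cite{ES1}, $\sn$ has a cellular decomposition in which the cell indexed by $\lambda$ has dimension $n+l(\lambda)$. This cell consists of the schemes whose initial ideal, for the lexicographic order with $Y>X$, is the ideal of $x_\lambda$. Let $w_j$ be subschemes of length $\lambda_j$ of distinct lines $X=\xi_j$, and put $\lambda_{l+1}=0$. By interpolation, the ideal of their union contains, for each $j\leq l+1$, an element $G_j\prod_{m<j}(X-\xi_m)$ with $G_j$ monic of degree $\lambda_j$ in $Y$. So the union lies in the cell, and comparing dimensions shows that $ES_\lambda$ is the closure of the cell.

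\begin{theo}
\label{theo:base}
We have the identity of operators
\begin{equation}
\label{eq:gen}
1-U\sum_{i\geq1}q_{i,X}\,t^i=\exp\Big(U\sum_{i\geq1}\frac{(-1)^i}{i}\,q_i\,t^i\Big).
\end{equation}
Equivalently, for $i\geq1$,
$$q_{i,X}=(-1)^{i+1}\sum_{|\lambda|=i}\frac{U^{l(\lambda)-1}}{z_\lambda}\,q_\lambda,\qquad
q_i=(-1)^{i+1}\sum_{|\lambda|=i}\frac{i\,(l(\lambda)-1)!}{u_\lambda}\,U^{l(\lambda)-1}q_{\lambda,X}.$$
\end{theo}
\begin{proo}
Since $C^{[i]}$ is the divisor of $E_i$ where the abscissa of the line vanishes, $[C^{[i]}]=-U[E_i]=-Uq_{i,X}\phi$. As $1/(-Va_j)=(-1)^jU/j$, formula (\ref{eq:fourier}) says that the two sides of (\ref{eq:gen}) agree on $\phi$. By Corollary \ref{coro:words} they agree on every $q_\mu\phi$, hence on $A_K$. The two formulas are the coefficients of $t^i$ in (\ref{eq:gen}) and in its logarithm.
\end{proo}

Products of these formulas, applied to $\phi$, give the base changes between $\nak$ and $\es$. We mark with $cla$ the corresponding objects in the classical Chow ring.

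\begin{coro}
We have $q_i^{cla}=(-1)^{i+1}\,i\,q_{i,X}^{cla}$ and
$$\nak^{cla}(\lambda)=(-1)^{|\lambda|+l(\lambda)}\Big(\prod_j\lambda_j\Big)\,q^{cla}_{\lambda,X}\phi=(-1)^{|\lambda|+l(\lambda)}\,z_\lambda\,[ES_\lambda]^{cla}.$$
\end{coro}
\begin{proo}
By the cellular decomposition, $A_T^*(\sn)$ is free over $\Q[U,V]$ and its quotient by $(U,V)$ is $A^*(\sn)$. The operators $q_i$ and $q_{i,X}$ involve only proper pushforwards. So the formulas of Theorem \ref{theo:base} hold before extending scalars to $K$, and we may set $U=V=0$.
\end{proo}

\begin{rema}
\rm The fixed point basis is recovered by the usual triangularity argument (compare \cite[Section 3]{N2}). By semicontinuity, if $x_\mu\in ES_\lambda$, then $x_\mu\cap\{X^j=0\}$ has length at least $\lambda_1+\dots+\lambda_j$ for all $j$; that is, $\mu$ dominates $\lambda$. By (B), $\es(\lambda)$ is a combination of these $[x_\mu]$. So Gram--Schmidt orthogonalization of the basis $\es$, in decreasing lexicographic order, produces nonzero multiples of the $[x_\lambda]$. They are normalized by $\scal{[x_\lambda],\es(1^n)}=1$. All the pairings involved are given by Theorem \ref{theo:base} and Propositions \ref{prop:orth} and \ref{prop:norm}.
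\end{rema}

\section{The small diagonal}

Let $\cO^{[n]}$ be the tautological bundle on $\sn$, with fibre $\cO_z$. The following formula for the small diagonal $P_n$ is due to Lehn \cite{Le} in the classical setting and to Chaput and Evain in the equivariant one.

\begin{theo}
\label{theo:diag}
We have $\epsilon_n[P_n]=q_n\phi=(-1)^{n-1}\,n\,c_{n-1}(\cO^{[n]})$.
\end{theo}
\begin{proo}
Let $m\geq1$, and let $\A^m=(C')^m$ have coordinates $\xi_1,\dots,\xi_m$. On $\A^m\times\sn$, the polynomial $\prod_j(X-\xi_j)$ is an invariant section of the twist of $\cO^{[n]}$ by the character $-mU$. The top Chern class of this bundle is $e_n(m)=\sum_r(-mU)^rc_{n-r}(\cO^{[n]})$.

The fibres over $\A^m$ of the zero scheme have dimension at most $n$, by the count preceding (\ref{eq:dim}). So the zero scheme has the expected dimension $n+m$, it represents $e_n(m)$, and all its components dominate $\A^m$. Where the $\xi_j$ are distinct, it is the relative Hilbert scheme of $m$ disjoint lines. This is smooth, with one component for each decomposition $n=n_1+\dots+n_m$ with $n_j\geq0$.

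If $d$ of the $n_j$ vanish, the closure of this component is a product $\A^d\times Z$, with $Z$ birational to $\prod_{n_j>0}E_{n_j}$. The variety $Z$ is finite over $\sn$, because the remaining $\xi_j$ are eigenvalues of $X$ on $\cO_z$. Its direct image is the $*$-product of these $[E_{n_j}]$, which is $\prod_{n_j>0}q_{n_j,X}\,\phi$ by Lemma \ref{lemm:create}. Push forward to $\sn$ and multiply by $(-U)^m$. Since $\int[\A^d]=(-U)^{-d}$, we obtain
$$\sum_n e_n(m)\,t^n=\Big(1-U\sum_{i\geq1}q_{i,X}t^i\Big)^m\phi=\exp\Big(mU\sum_{i\geq1}\frac{(-1)^i}{i}q_it^i\Big)\phi .$$
The coefficients of $t^n$ at both ends are polynomials in $m$. Their linear terms give $-Uc_{n-1}(\cO^{[n]})=(-1)^nUq_n\phi/n$.
\end{proo}

\end{document}
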